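\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{df}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\nat}{Nat}
\DeclareMathOperator{\id}{id}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\pres}{\mathbf{Pr}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
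\newcommand{\N}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}

\title{Completions and adjoints of enriched $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cauchy completion of $(\infty,n)$-categories enriched in any presentably symmetric monoidal $\infty$-category preserves the existence of adjoints, separately in each dimension and on each side. This answers a question of Reutter and Zetto. It follows that a fully Cauchy complete enriched $(\infty,n)$-category is fully dualizable as soon as it is dualizable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A higher category that comes out of a construction usually has to be completed before it can be used. The basic case is the Rezk completion \cite{rezksp}, which makes paths between cells agree with equivalences between them. For the $\Theta_n$-spaces of \cite{rezkth}, Tuominen builds this completion one dimension at a time and shows that it is a \emph{DK-equivalence}: it is essentially surjective on cells below dimension $n$ and fully faithful on $n$-cells \cite{tuo}. Every cell of the Rezk completion is therefore equivalent to an old one, and a property such as the existence of adjoints passes to the completion for free.

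Algebra and field theory call for a larger completion. The \emph{Cauchy completion} of an enriched category adds all \emph{absolute} colimits, which are the weighted colimits preserved by every enriched functor \cite{lawvere,street}. Over spaces it splits idempotents, and over spectra it also adds finite colimits. Now let $\V$ be a presentably symmetric monoidal $\infty$-category, and let $C$ be an $(\infty,n)$-category whose $n$-morphisms form objects of $\V$. Taking Cauchy completions in the order of decreasing dimension gives the \emph{full Cauchy completion} $\widehat{C}$ of Reutter and Zetto \cite{rz}. When $\V$ is the category of spaces, they show that it splits the higher idempotents of Gaiotto and Johnson-Freyd \cite{gjf}. This completion is how higher categories of finite-dimensional $n$-vector spaces are built, and other choices of $\V$ give their derived analogues.

By the cobordism hypothesis \cite{luriecob}, the objects of such a higher category define topological field theories provided that they have duals and that morphisms below the top dimension have adjoints. One therefore needs to know that completion preserves adjoints, and this is no longer automatic, since $\widehat{C}$ has new cells in every dimension. For higher idempotents an argument was sketched in \cite[\S 4.1]{gjf}, and the main theorem of \cite{rz} proves the statement when $\V$ is the category of spaces. For general $\V$, Reutter and Zetto show that completion preserves the property that all $1$-morphisms have both adjoints \cite[Proposition D]{rz}. They ask whether it preserves adjoints at all levels, a question that is open for every $n\geq 3$ \cite[\S 1]{rz}. We answer it in a stronger form.

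\begin{thm}\label{t1}
Let $C$ be a $\V$-enriched $(\infty,n)$-category and let $1\leq k<n$. If every $k$-morphism of $C$ has a right adjoint, then so does every $k$-morphism of $\widehat{C}$. The same holds for left adjoints, and for duals of objects when $C$ is monoidal.
\end{thm}

Nothing is assumed about $\V$, about morphisms of the other dimensions, or about adjoints on the other side. We prove Theorem \ref{t1} as Theorem \ref{main}. The proof uses only the essential surjectivity half of a DK-type description of $C\to\widehat{C}$, in which equivalences are replaced by absolute colimits.

Over spaces, each new cell is a higher retract of a single old one, and the proof in \cite{rz} rests on a combinatorial study of higher retracts and mates. For general $\V$ the absolute colimits have no such normal form. Our main step is the following closure property, which does not depend on their shape.

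\begin{thm}\label{t2}
Let $1\leq k<n$. In a fully Cauchy complete $\V$-enriched $(\infty,n)$-category, an absolute colimit of $k$-morphisms with right adjoints has a right adjoint. Moreover, the fully Cauchy complete $(\infty,n)$-categories in which all $k$-morphisms have right adjoints are closed under absolute colimits.
\end{thm}

The transition maps of the colimit are not required to have adjoints or to commute with the given ones, so the right adjoints need not form a diagram at all. The precise statements are Proposition \ref{cells} and Theorem \ref{closed}. The idea of reducing the problem to a closure property of left adjoints comes from \cite[Proposition E]{rz}, which treats higher retracts of $1$-morphisms over spaces.

Applied to the monoidal unit, Theorem \ref{t1} collapses the whole hierarchy of dualizability conditions.

\begin{thm}\label{t3}
In the symmetric monoidal $(\infty,n+1)$-category of fully Cauchy complete $\V$-enriched $(\infty,n)$-categories, every dualizable object is fully dualizable. Such an $(\infty,n)$-category also has left and right adjoints for all of its own $k$-morphisms with $1\leq k<n$.
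\end{thm}

We prove this as Theorem \ref{dual}. For chain complexes and $n=1$, it is the classical fact that functors between smooth and proper dg-categories have adjoints \cite{bk,tv}. For higher idempotent complete categories it was anticipated in \cite[\S 4.1]{gjf}, and over spaces it follows from \cite[Theorem C]{rz}. For spectra and $n=2$, it shows that a smooth and proper monoidal stable category that is dualizable as a bimodule over itself is automatically rigid and $3$-dualizable. This is a derived counterpart of the theorem of Douglas, Schommer-Pries and Snyder on separable tensor categories \cite{dsps}. We also obtain fully dualizable objects in every dimension from $\pi$-finite spaces over $K(h)$-local and $T(h)$-local spectra. The cobordism hypothesis is needed to read these objects as field theories, but none of our proofs use it.

\subsection{Overview}
A natural transformation that is invertible on a diagram is also invertible on any absolute colimit of that diagram. Our strategy is to express the existence of an adjoint as the invertibility of maps that are defined whether or not the adjoint exists. We do so in two steps:
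\[
\begin{tabular}{c} a morphism has\\ a right adjoint\end{tabular}
\overset{\ref{criterion}}{\Longleftrightarrow}
\begin{tabular}{c} its naturality\\ squares are exact\end{tabular}
\overset{\ref{gamma}}{\Longleftrightarrow}
\begin{tabular}{c} certain maps built from limits\\ and colimits are invertible.\end{tabular}
\]
Exact squares are due to Guitart \cite{guitart}, and their relation to adjoints of ordinary functors goes back to his work and to that of Street and Walters \cite{sw}.

Section \ref{sprelim} collects the enriched category theory that we use. Section \ref{sclosure} introduces Cauchy closures and relates the closure of a set of objects to closures one dimension up. In Section \ref{sexact} we prove that absolute colimits preserve exact squares, and in Section \ref{sone} we deduce the case $k=1$ of our results. Section \ref{shigher} proves Theorem \ref{t2} by induction on $k$. Theorems \ref{t1} and \ref{t3} are proved in Sections \ref{scomp} and \ref{sdual}.

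\section{Preliminaries}\label{sprelim}

Our inductions change the base of enrichment at every step, so we first work over an arbitrary base $\W$.

\begin{notn}
The word category means $\infty$-category. Let $\W$ be a presentably symmetric monoidal category. We write $\cat(\W)$ for the category of small, Rezk complete $\W$-enriched categories \cite{gh}, and $X(x,y)\in\W$ for the hom objects of $X$. We write $\pres_\W$ for the category of presentable $\W$-modules and colimit-preserving $\W$-linear functors. Monoidal units are denoted by $\one$.

For $w\in\W$, let $\Sigma w$ be the \emph{suspension}, which is the $\W$-category freely generated by two objects $0,1$ and the hom object $w$ from $0$ to $1$. A functor $\Sigma w\to Z$ consists of two objects $z_0,z_1$ and a map $w\to Z(z_0,z_1)$. In particular, $\Sigma\one$ is the free $\W$-category on one arrow.
\end{notn}

We use the following foundational facts.

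\begin{prop}[\cite{gh,hinich,hinichcolim,heine,heinebi,berman,rzmarked}]\label{facts}
Let $X$, $Y$ and $Z$ be small $\W$-categories.
\begin{enumerate}
\item The category $\cat(\W)$ is presentably symmetric monoidal, and every object of $X\otimes Y$ is equivalent to a pair $x\otimes y$. The internal hom is the functor category $\fun(X,Z)$. Its hom object $\nat(F,G)$ is an end, and thus a limit of cotensors of the objects $Z(Fx,Gx')$, naturally in $Z$.
\item Every presentable $\W$-module is a large $\W$-category, whose hom objects we denote by $\Hom$. Every morphism of $\pres_\W$ is the left adjoint in an adjunction of $\W$-categories.
\item The presheaf category $\PP(X)=\fun(X\op,\W)$ is a presentable $\W$-module in which limits, colimits, tensors and cotensors are computed objectwise. The Yoneda embedding $j\colon X\to\PP(X)$ satisfies $\Hom(jx,M)\simeq M(x)$, and its image generates $\PP(X)$ under colimits and tensors.
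\item For $\N\in\pres_\W$, restriction along $j$ is an equivalence from the category of colimit-preserving $\W$-linear functors $\PP(X)\to\N$ to the category of $\W$-functors $X\to\N$. A functor $f\colon X\to Y$ thus extends to $f_!\colon\PP(X)\to\PP(Y)$. This is left adjoint to the restriction $f^*$, and it is fully faithful if $f$ is.
\item The functor $\PP\colon\cat(\W)\to\pres_\W$ is symmetric monoidal. The modules $\PP(X)$ and $\PP(X\op)$ are dual. The evaluation extends the hom functor $X\op\otimes X\to\W$, and the coevaluation picks out the hom functor as a presheaf on $X\otimes X\op$.
\end{enumerate}
\end{prop}

\begin{df}
An object $M$ of a presentable $\W$-module is \emph{atomic} if the $\W$-functor $\Hom(M,-)$ preserves colimits and tensors. The \emph{Cauchy completion} of a $\W$-category $X$ is the full subcategory of atomic objects of $\PP(X)$, and $X$ is \emph{Cauchy complete} if every atomic presheaf is representable. A functor $f$ is a \emph{Morita equivalence} if $f_!$ is an equivalence.
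\end{df}

\begin{prop}[{\cite[\S 3 and Proposition A]{rz}}]\label{cauchy}
Cauchy completion is left adjoint to the inclusion of the full subcategory $\cat_+(\W)\subseteq\cat(\W)$ of Cauchy complete $\W$-categories, and it inverts precisely the Morita equivalences. The category $\cat_+(\W)$ has a presentably symmetric monoidal structure for which this localization is symmetric monoidal.
\end{prop}

\begin{notn}
Until the end of Section \ref{sone} we write $\UU=\cat_+(\W)$. Colimits and tensor products of objects of $\UU$ are formed in $\UU$, so they are the Cauchy completions of those in $\cat(\W)$. Limits and internal homs agree with those in $\cat(\W)$.

Since $\UU$ is again presentably symmetric monoidal, everything above also applies with $\UU$ as the base, and $\UU$ is a large $\UU$-category. A $\UU$-category $\M$ has a homotopy $2$-category, whose hom categories are the homotopy categories of the underlying categories of the $\M(x,y)$. We say that a morphism of $\M$ \emph{has a right adjoint} if it has one in this $2$-category.
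\end{notn}

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item The opposite of a Morita equivalence is a Morita equivalence. Hence $X\mapsto X\op$ restricts to a symmetric monoidal autoequivalence of $\UU$.
\item With respect to the restriction functors, $\PP$ takes colimits in $\UU$ to limits of categories.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_!$ is an equivalence, then so is $(f\op)^*\colon\fun(Y,\W)\to\fun(X,\W)$ by Proposition \ref{facts}(4), and hence so is its left adjoint. This proves (1). For (2), the functor $\fun((-)\op,\W)$ takes colimits in $\cat(\W)$ to limits and inverts Morita equivalences.
\end{proof}

We need a version of the presheaf construction that stays inside $\UU$.

\begin{con}
Call an uncountable regular cardinal $\kappa$ \emph{admissible} if $\W$ is $\kappa$-compactly generated and its $\kappa$-compact objects include $\one$ and are closed under tensor products. Every sufficiently large regular cardinal is admissible. For admissible $\kappa$, let $\PP^\kappa(X)\subseteq\PP(X)$ be the full $\W$-subcategory of $\kappa$-compact objects. It is small and contains the representables.
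\end{con}

\begin{lemma}\label{pkappa}
The assignment $X\mapsto\PP^\kappa(X)$, $f\mapsto f_!$ underlies a $\UU$-functor $\UU\to\UU$, and the Yoneda embeddings form a $\UU$-natural transformation $\id\to\PP^\kappa$.
\end{lemma}

\begin{proof}
Let $\pres^\kappa$ be the category of $\kappa$-compactly generated categories and functors preserving colimits and $\kappa$-compact objects. It is presentably symmetric monoidal, and its colimits and tensor products are those of presentable categories \cite[\S 5.3.2]{ha}. By admissibility $\W$ is a commutative algebra in $\pres^\kappa$. Let $\pres^\kappa_\W$ be its category of modules.

The category $\PP(X)$ is generated under colimits by the $\kappa$-compact objects $w\otimes jx$, where $w$ is $\kappa$-compact. Thus $\PP$ factors through a symmetric monoidal functor $\cat(\W)\to\pres^\kappa_\W$. A morphism $\PP(X)\to\N$ of $\pres_\W$ with $\N\in\pres^\kappa_\W$ lies in $\pres^\kappa_\W$ exactly when it takes each $jx$ to a $\kappa$-compact object. By Proposition \ref{facts}(4), our functor therefore has a right adjoint, which takes $\N$ to its $\W$-category of $\kappa$-compact objects, and the unit is $j\colon X\to\PP^\kappa(X)$.

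Since $\PP$ inverts Morita equivalences, the right adjoint lands in $\UU$, and $\PP$ descends to a symmetric monoidal left adjoint $\UU\to\pres^\kappa_\W$. In particular it is a morphism of presentable $\UU$-modules. By Proposition \ref{facts}(2) for the base $\UU$, the adjunction is $\UU$-enriched. Its monad is $\PP^\kappa$, which proves the claim.
\end{proof}

\section{Cauchy closures}\label{sclosure}

In this section we make precise what it means for an object to be an absolute colimit of other objects. We then show that this relation descends to endomorphism categories, which is what drives our induction on dimension.

\begin{df}
Let $E$ be a small $\W$-category and $A$ a set of objects of $E$. The \emph{Cauchy closure} $\overline{A}$ consists of the objects $e$ such that $je$ lies in the subcategory of $\PP(E)$ generated by the $ja$, $a\in A$, under colimits and tensors.
\end{df}

We also write $A$ for the full subcategory on $A$. An absolute weight on $A$ is an object $\varphi$ of its Cauchy completion. A diagram from $A$ to a Cauchy complete category extends uniquely to this completion, and its $\varphi$-weighted colimit is the value of the extension at $\varphi$. By part (1) of the next lemma, a statement about values on Cauchy closures thus includes the corresponding statement about absolute colimits.

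\begin{lemma}\label{closure}
Let $E$ be a small $\W$-category and $A$ a set of objects of $E$.
\begin{enumerate}
\item An object $e$ lies in $\overline{A}$ if and only if $A\to A\cup\{e\}$ is a Morita equivalence. In particular, $A$ has the same closure in $E$ and in $E\op$. If $E$ is the Cauchy completion of $A$, then $\overline{A}$ contains every object.
\item The closure of $\overline{A}$ is $\overline{A}$, and any $\W$-functor $F\colon E\to E'$ takes $\overline{A}$ into $\overline{F(A)}$.
\item A natural transformation between $\W$-functors $E\op\to\W$, or between $\W$-functors $E\to\W$, that is invertible on $A$ is invertible on $\overline{A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors $\PP(A)\to\PP(A\cup\{e\})\to\PP(E)$ are fully faithful, and the image of $\PP(A)$ is the subcategory generated by the $ja$. Together with Lemma \ref{basic}(1) and Proposition \ref{cauchy}, this gives (1). The first claim of (2) is clear, and the second holds because $F_!$ preserves colimits and tensors.

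For (3), let $\sigma$ be a morphism of $\PP(E)$. The presheaves $M$ for which $\Hom(M,\sigma)$ is invertible are closed under colimits and tensors, and $\Hom(je,\sigma)$ is the component of $\sigma$ at $e$. The covariant case follows by (1).
\end{proof}

\begin{lemma}\label{generation}
A colimit of a diagram $(X_i)$ in $\UU$ is the Cauchy closure of the images of the $X_i$. A tensor product $X\otimes Y$ in $\UU$ is the Cauchy closure of the objects $x\otimes y$.
\end{lemma}

\begin{proof}
Let $X$ be the colimit and $A\subseteq X$ the union of the images. By Lemma \ref{basic}(2), the restriction $\PP(X)\to\PP(A)$ is conservative. Its left adjoint is fully faithful and is therefore an equivalence. The second claim follows from Proposition \ref{facts}(1) and Lemma \ref{closure}(1).
\end{proof}

The next proposition compares closures over the base $\UU$ with closures over the base $\W$.

\begin{prop}\label{identity}
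Let $E$ be a small $\UU$-category, $A$ a set of objects and $e\in\overline{A}$. In the $\W$-category $E(e,e)$, the identity $\id_e$ lies in the Cauchy closure of the composites
\[
e\xrightarrow{\ s\ }a\xrightarrow{\ r\ }e,\qquad a\in A.
\]
\end{prop}

\begin{proof}
For a presheaf $M\colon E\op\to\UU$, let $T(M)$ be the set of objects of $M(e)$ of the form $M(s)(r)$, where $a\in A$, $s\colon e\to a$ and $r\in M(a)$. Call $M$ \emph{good} if the $\W$-category $M(e)$ is the Cauchy closure of $T(M)$.

For $a\in A$ the presheaf $ja$ is good, since every object $s$ of $E(e,a)$ is $\id_a\circ s$. A morphism of presheaves $M\to M'$ takes $T(M)$ into $T(M')$ up to equivalence, so a colimit of good presheaves is good by Lemmas \ref{generation} and \ref{closure}(2). Let $M$ be good and $X\in\UU$. For each $x\in X$, the functor $x\otimes-\colon M(e)\to X\otimes M(e)$ takes $T(M)$ into $T(X\otimes M)$, so the same two lemmas show that $X\otimes M$ is good.

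Since $e\in\overline{A}$, it follows that $je$ is good. The set $T(je)$ consists of the stated composites.
\end{proof}

\section{Exact squares}\label{sexact}

In this section we prove that exactness of a square of $\W$-categories passes to Cauchy closures.

\begin{df}
Consider a commutative square in $\UU$
\begin{equation}\label{square}
\begin{tikzcd}
X \arrow[r,"f"] \arrow[d,"p" swap] & Y \arrow[d,"q"]\\
X' \arrow[r,"g" swap] & Y'.
\end{tikzcd}
\end{equation}
Its \emph{Beck--Chevalley transformation} $\theta\colon p_!f^*\to g^*q_!$ is the mate of the equivalence $g_!p_!\simeq q_!f_!$. Equivalently, it is adjoint to the composite
\[
f^*\longrightarrow f^*q^*q_!\simeq p^*g^*q_!.
\]
The square is \emph{exact} if the component $\theta_{jy}$ is invertible for every $y\in Y$.
\end{df}

The value of $\theta_{jy}$ at $t\in X'$ is the composition map
\[
\int^{x\in X}X'(t,px)\otimes Y(fx,y)\longrightarrow Y'(gt,qy).
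\]
The definition involves restriction functors, which do not commute with the functors induced by a map of squares. We therefore restate it using only limits, colimits, tensors and cotensors in $\UU$.

\begin{con}\label{laxpushout}
Given the square \eqref{square}, let $K$ be the \emph{lax pushout}, that is, the colimit in $\UU$ of
\[
X'\xleftarrow{\ p\ }X\xrightarrow{\ 0\ }X\otimes\Sigma\one\xleftarrow{\ 1\ }X\xrightarrow{\ f\ }Y,
\]
with structure maps $\iota\colon X'\to K$ and $\lambda\colon Y\to K$. The square and the projection $X\otimes\Sigma\one\to X$ induce a functor $\pi\colon K\to Y'$ with $\pi\iota\simeq g$ and $\pi\lambda\simeq q$.

For $w\in\W$ and a cospan $X'\to Z\leftarrow Y$ in $\UU$, let
\[
\Gamma_w(Z)=(X'\times Y)\times_{Z\times Z}\fun(\Sigma w,Z).
\]
Then $\pi$ induces a functor $\gamma_w\colon\Gamma_w(K)\to\Gamma_w(Y')$.
\end{con}

\begin{lemma}\label{crosshom}
The square \eqref{square} is exact if and only if $\pi$ induces an equivalence
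\[
K(\iota t,\lambda y)\longrightarrow Y'(gt,qy)
\]
for all $t\in X'$ and $y\in Y$.
\end{lemma}

\begin{proof}
A presheaf on $X\otimes\Sigma\one$ is a morphism in $\PP(X)$ from its restriction at $1$ to its restriction at $0$. By Lemma \ref{basic}(2), $\PP(K)$ is therefore the category of triples
\[
\bigl(M\in\PP(X'),\ N\in\PP(Y),\ f^*N\to p^*M\bigr).
\]
The functors $\iota^*$ and $\lambda^*$ are the two projections. The functor $\pi^*$ takes $N'$ to the triple formed by $g^*N'$, $q^*N'$ and the equivalence $f^*q^*N'\simeq p^*g^*N'$.

A morphism out of the triple $(p_!f^*N,\ N,\ f^*N\to p^*p_!f^*N)$ is freely determined by its second component, so this triple is $\lambda_!N$. Since $\pi\lambda\simeq q$, the unit of $\pi_!\dashv\pi^*$ is a map
\[
\lambda_!N\longrightarrow\pi^*q_!N
\]
whose second component is the unit $N\to q^*q_!N$. Its first component is then adjoint to $f^*N\to f^*q^*q_!N\simeq p^*g^*q_!N$, so it is $\theta_N$. For $N=jy$, the displayed map is the map $K(-,\lambda y)\to Y'(\pi-,qy)$ induced by $\pi$. Hence the map in the statement is the value of $\theta_{jy}$ at $t$.
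\end{proof}

\begin{lemma}\label{gamma}
The square \eqref{square} is exact if and only if $\gamma_w$ is an equivalence for every $w\in\W$.
\end{lemma}

\begin{proof}
Let $T$ be a small $\W$-category. Then $\Map(T,\gamma_w)$ is a map of spaces over $\Map(T,X')\times\Map(T,Y)$. We have $\Map(T,\fun(\Sigma w,Z))\simeq\Map(\Sigma w,\fun(T,Z))$, so the induced map on the fibers over $(F,G)$ is
\begin{equation}\label{fibers}
\Map\bigl(w,\nat(\iota F,\lambda G)\bigr)\longrightarrow\Map\bigl(w,\nat(gF,qG)\bigr).
\end{equation}
If the square is exact, this is an equivalence by Lemma \ref{crosshom} and the end formula of Proposition \ref{facts}(1). As $T$ is arbitrary, $\gamma_w$ is an equivalence.

Conversely, take $T$ to be the unit $\W$-category, so that $F$ and $G$ are objects $t$ and $y$. Then \eqref{fibers} is $\Map(w,-)$ applied to the map of Lemma \ref{crosshom}. If it is an equivalence for every $w$, then that map is an equivalence.
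\end{proof}

\begin{thm}\label{exact}
Let $E$ be a small $\UU$-category and $A$ a set of objects. If a commutative square of $\UU$-functors $E\to\UU$ is exact at every object of $A$, then it is exact at every object of $\overline{A}$.
\end{thm}

\begin{proof}
By Proposition \ref{facts}(3) for the base $\UU$, the category $\fun(E,\UU)$ has limits, colimits, and tensors and cotensors by objects of $\UU$, all computed objectwise. We may therefore carry out Construction \ref{laxpushout} in $\fun(E,\UU)$, using the Cauchy completions of $\Sigma\one$ and $\Sigma w$. For each $w\in\W$ we obtain a $\UU$-natural transformation whose component at $e$ is the functor $\gamma_w$ of the square at $e$. By Lemma \ref{gamma} it is invertible on $A$, so by Lemma \ref{closure}(3) it is invertible on $\overline{A}$. Now apply Lemma \ref{gamma} again.
\end{proof}

We also need to recognize exactness for squares that depend on a parameter.

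\begin{lemma}\label{slices}
Consider a commutative square in $\UU$ of the form
\[
\begin{tikzcd}
S\otimes X \arrow[r,"\mu"] \arrow[d,"\id\otimes p" swap] & Y \arrow[d,"q"]\\
S\otimes X' \arrow[r,"\nu" swap] & Y'.
\end{tikzcd}
\]
For $s\in S$, let its \emph{slice} at $s$ be the square with horizontal maps $\mu(s\otimes-)$ and $\nu(s\otimes-)$ and vertical maps $p$ and $q$.
\begin{enumerate}
\item The square is exact if and only if all of its slices are exact.
\item If the slices at the objects of $A\subseteq S$ are exact, then so are the slices at the objects of $\overline{A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $i_s$ for either of the functors $s\otimes-$. Under the equivalence $\PP(S\otimes X)\simeq\PP(S)\otimes_\W\PP(X)$, the functor $(i_s)_!$ is $s_!\otimes\id$, where $s_!\colon\W\to\PP(S)$. The right adjoint $s^*$ is evaluation at $s$ and preserves colimits and tensors, so $s_!\dashv s^*$ is an adjunction in the $2$-category $\pres_\W$. Hence $i_s^*\simeq s^*\otimes\id$, and the Beck--Chevalley transformation $p_!i_s^*\to i_s^*(\id\otimes p)_!$ is invertible.

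Let $\theta$ be the Beck--Chevalley transformation of the given square. That of the slice at $s$ is the composite
\[
p_!i_s^*\mu^*\xrightarrow{\ \simeq\ }i_s^*(\id\otimes p)_!\mu^*\xrightarrow{\ i_s^*\theta\ }i_s^*\nu^*q_!.
\]
The slice is thus exact if and only if $\theta_{jy}$ is invertible at $s\otimes t$ for all $y\in Y$ and $t\in X'$. Claim (1) follows from Lemmas \ref{generation} and \ref{closure}(3). For (2), apply Lemma \ref{closure}(3) to the restriction of $\theta_{jy}$ along $-\otimes t\colon S\to S\otimes X'$.
\end{proof}

\section{Adjoints of 1-morphisms}\label{sone}

In this section we characterize the morphisms with right adjoints in terms of exact squares and deduce three closure properties. Throughout, $\M$ is a small $\UU$-category.

A morphism $u\colon x\to y$ of $\M$ and a $\UU$-natural transformation $\tau\colon\Phi\to\Psi$ between $\UU$-functors $\M\to\UU$ determine the \emph{naturality square}
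\begin{equation}\label{natsquare}
\begin{tikzcd}
\Phi(x) \arrow[r,"\Phi(u)"] \arrow[d,"\tau_x" swap] & \Phi(y) \arrow[d,"\tau_y"]\\
\Psi(x) \arrow[r,"\Psi(u)" swap] & \Psi(y).
\end{tikzcd}
\end{equation}

\begin{thm}\label{criterion}
A morphism $u$ of $\M$ has a right adjoint if and only if the square \eqref{natsquare} is exact for every $\tau$.
\end{thm}

\begin{proof}
Suppose that $u\dashv v$. Composing with $\PP$, we may view $\tau$ as a pseudonatural transformation between two $2$-functors from the homotopy $2$-category of $\M$ to that of large categories. Both preserve the adjunction, so $\Phi(u)^*\simeq\Phi(v)_!$ and $\Psi(u)^*\simeq\Psi(v)_!$. For any pseudonatural transformation, the mate of the naturality equivalence at a left adjoint is the naturality equivalence at its right adjoint. Hence the Beck--Chevalley transformation of \eqref{natsquare} is invertible.

For the converse, we use one transformation to construct the counit and another to construct the unit. Put
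\[
X=\M(y,x),\qquad Y=\M(y,y),\qquad f=u\circ-\colon X\to Y,
\]
and let $M=f^*j(\id_y)\in\PP(X)$, so that $M(t)=Y(ut,\id_y)$.

Choose an admissible $\kappa$ for which $M$ is $\kappa$-compact. By Lemma \ref{pkappa} there is a transformation $\M(y,-)\to\PP^\kappa\M(y,-)$. Its naturality square at $u$ is
\[
\begin{tikzcd}
X \arrow[r,"f"] \arrow[d,"p" swap] & Y \arrow[d,"q"]\\
\PP^\kappa(X) \arrow[r,"f_!" swap] & \PP^\kappa(Y),
\end{tikzcd}
\]
where $p$ and $q$ are the Yoneda embeddings. Exactness at $\id_y$ identifies $p_!M$ with the following presheaf on $\PP^\kappa(X)$:
\[
N\longmapsto\Hom\bigl(f_!N,j(\id_y)\bigr)\simeq\Hom(N,M).
\]
This presheaf is represented by $M\in\PP^\kappa(X)$, so $p_!M$ is atomic. Since $p_!$ is a fully faithful morphism of $\pres_\W$, we have an equivalence of $\W$-functors $\Hom(M,-)\simeq\Hom(p_!M,p_!-)$, so $M$ is atomic too. As $X$ is Cauchy complete, $M$ is representable. Thus there are $v\colon y\to x$ and $\varepsilon\colon uv\to\id_y$ such that
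\begin{equation}\label{lifting}
\Map(t,v)\longrightarrow\Map(ut,\id_y),\qquad\beta\longmapsto\varepsilon\circ u\beta
\end{equation}
is an equivalence for every $t\colon y\to x$.

Next consider the transformation $-\circ u\colon\M(y,-)\to\M(x,-)$. The component at $j(\id_y)$ of its Beck--Chevalley transformation is adjoint to the whiskering map
\[
Y(ut,\id_y)\longrightarrow\M(x,y)(utu,u),\qquad t\in X.
\]
Since $M\simeq jv$ with universal element $\varepsilon$, this component is the map from $j(vu)$ to the presheaf $t'\mapsto\M(x,y)(ut',u)$ on $\M(x,x)$ that is classified by $\varepsilon u$. By exactness, its value at $t'=\id_x$ gives an equivalence
\[
\Map(\id_x,vu)\longrightarrow\Map(u,u),\qquad\beta\longmapsto\varepsilon u\circ u\beta.
\]
Hence there is an $\eta\colon\id_x\to vu$ with $\varepsilon u\circ u\eta\simeq\id_u$. For the second triangle identity, the interchange law gives
\[
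\varepsilon\circ u(v\varepsilon\circ\eta v)\simeq\varepsilon\circ\varepsilon uv\circ u\eta v\simeq\varepsilon\circ(\varepsilon u\circ u\eta)v\simeq\varepsilon.
\]
By \eqref{lifting} for $t=v$, this implies $v\varepsilon\circ\eta v\simeq\id_v$. Thus $u\dashv v$.
\end{proof}

The first closure property is the base case of Theorem \ref{t2}.

\begin{cor}\label{transformation}
Let $E$ be a small $\UU$-category, $A$ a set of objects, and $\alpha\colon F\to G$ a natural transformation between $\UU$-functors $E\to\M$. If $\alpha_a$ has a right adjoint for every $a\in A$, then $\alpha_e$ has a right adjoint for every $e\in\overline{A}$.
\end{cor}

\begin{proof}
For any $\tau\colon\Phi\to\Psi$, horizontal composition gives a commutative square in $\fun(E,\UU)$
\[
\begin{tikzcd}
\Phi F \arrow[r,"\Phi\alpha"] \arrow[d,"\tau F" swap] & \Phi G \arrow[d,"\tau G"]\\
\Psi F \arrow[r,"\Psi\alpha" swap] & \Psi G.
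\end{tikzcd}
\]
Its value at $e$ is the naturality square of $\tau$ at $\alpha_e$. It is exact on $A$ by Theorem \ref{criterion}, and hence on $\overline{A}$ by Theorem \ref{exact}. Since $\tau$ was arbitrary, Theorem \ref{criterion} gives the claim.
\end{proof}

\begin{ex}
The corresponding statement for colimits that are not absolute is false. Each functor $[m]\to[0]$ of posets has a right adjoint, but their sequential colimit $\mathbb{N}\to[0]$ does not.
\end{ex}

The second property concerns morphisms with a fixed source and target.

\begin{cor}\label{parallel}
Let $A$ be a set of morphisms $x\to y$ of $\M$ that have right adjoints. Then every morphism in the Cauchy closure of $A$ in the $\W$-category $\M(x,y)$ has a right adjoint.
\end{cor}

\begin{proof}
Any $\tau\colon\Phi\to\Psi$ gives a commutative square
\[
\begin{tikzcd}
{\M(x,y)\otimes\Phi(x)} \arrow[r] \arrow[d,"\id\otimes\tau_x" swap] & \Phi(y) \arrow[d,"\tau_y"]\\
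{\M(x,y)\otimes\Psi(x)} \arrow[r] & \Psi(y),
\end{tikzcd}
\]
whose slice at $u$ is \eqref{natsquare}. Apply Lemma \ref{slices}(2) and Theorem \ref{criterion}.
\end{proof}

The third property lets us vary one end of a morphism.

\begin{cor}\label{ends}
Let $A$ be a set of objects of $\M$ and $u\colon x\to y$ a morphism. Then $u$ has a right adjoint under either of the following hypotheses.
\begin{enumerate}
\item We have $y\in\overline{A}$, and $su$ has a right adjoint for every $s\colon y\to a$ with $a\in A$.
\item We have $x\in\overline{A}$, and $ur$ has a right adjoint for every $r\colon a\to x$ with $a\in A$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), consider the transformation $\M(y,-)\otimes\Phi(x)\to\M(y,-)\otimes\Phi(y)\to\Phi$ given by $\Phi(u)$ and the counit of the Yoneda adjunction. It is natural in $\Phi$, so any $\tau\colon\Phi\to\Psi$ gives a square of $\UU$-functors $\M\to\UU$
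\[
\begin{tikzcd}
{\M(y,-)\otimes\Phi(x)} \arrow[r] \arrow[d,"\id\otimes\tau_x" swap] & \Phi \arrow[d,"\tau"]\\
{\M(y,-)\otimes\Psi(x)} \arrow[r] & \Psi.
\end{tikzcd}
\]
The slices of its value at an object $b$ are the naturality squares of $\tau$ at the morphisms $su$ for $s\colon y\to b$. By Theorem \ref{criterion} and Lemma \ref{slices}(1), the square is exact on $A$. By Theorem \ref{exact} it is exact at $y$, and so is its slice at $\id_y$. This slice is \eqref{natsquare}, so $u$ has a right adjoint.

For (2), replace $\M$ by its opposite and then replace each hom category by its opposite, using Lemma \ref{basic}(1). Each of these operations exchanges left and right adjoints, and neither changes $\overline{A}$, by Lemmas \ref{closure}(1) and \ref{basic}(1). Together they turn (2) into (1).
\end{proof}

\section{Higher adjoints}\label{shigher}

In this section we extend Corollary \ref{transformation} to morphisms of every dimension and prove Theorem \ref{t2}.

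\begin{notn}
Fix a presentably symmetric monoidal category $\V$. Starting from $0\cat(\V)=\UU_0=\V$, put
\[
n\cat(\V)=\cat\bigl((n-1)\cat(\V)\bigr)\qquad\text{and}\qquad\UU_n=\cat_+(\UU_{n-1}).
\]
The objects of $n\cat(\V)$ are the \emph{$\V$-enriched $(\infty,n)$-categories}. Those in the full subcategory $\UU_n$ are called \emph{fully Cauchy complete} \cite[\S 4]{rz}. Cauchy closures in an object of $\UU_n$ are taken over the base $\UU_{n-1}$.

A \emph{$0$-morphism} of $C$ is an object, and a \emph{$k$-morphism} is a $(k-1)$-morphism of some $C(x,y)$. For $n\geq2$, a $1$-morphism has a right adjoint if it has one in the homotopy $2$-category. For $2\leq k<n$, a $k$-morphism has a right adjoint if it has one as a $(k-1)$-morphism of $C(x,y)$. This is the notion of \cite[\S 2.3]{luriecob} for the underlying $(\infty,n)$-category, and every functor preserves it.
\end{notn}

A $k$-morphism $\alpha$ of a functor category $\fun(E,\M)$ is an $E$-indexed diagram of $k$-morphisms of $\M$. We write $\alpha_e$ for its image under evaluation at $e$.

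\begin{prop}\label{cells}
Let $1\leq k<n$, let $E,\M\in\UU_n$, and let $A$ be a set of objects of $E$. Let $\alpha$ be a $k$-morphism of $\fun(E,\M)$. If $\alpha_a$ has a right adjoint for every $a\in A$, then $\alpha_e$ has a right adjoint for every $e\in\overline{A}$.
\end{prop}

\begin{proof}
We use induction on $k$, for all $n$ at once. The case $k=1$ is Corollary \ref{transformation} with $\W=\UU_{n-2}$.

Let $k\geq2$, so that $\alpha$ is a $(k-1)$-morphism of $\nat(F,G)\in\UU_{n-1}$ for some $F,G\colon E\to\M$. Fix $e\in\overline{A}$, and put $E'=E(e,e)$ and $\M'=\M(Fe,Ge)$, both in $\UU_{n-1}$. The composite
\[
E'\otimes\nat(F,G)\longrightarrow\M(Ge,Ge)\otimes\M(Fe,Ge)\longrightarrow\M'
\]
is adjoint to a functor $\nat(F,G)\to\fun(E',\M')$. Let $\alpha'$ be the image of $\alpha$. It is a $(k-1)$-morphism whose component at $z\colon e\to e$ is the whiskering $G(z)\alpha_e$. In particular $\alpha'_{\id_e}\simeq\alpha_e$.

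Now let $s\colon e\to a$ and $r\colon a\to e$ with $a\in A$. Since evaluation is a functor of two variables, the two functors $\nat(F,G)\to\M(Fe,Ga)$ given by $\beta\mapsto G(s)\beta_e$ and $\beta\mapsto\beta_aF(s)$ are equivalent. Therefore
\[
\alpha'_{rs}\simeq G(r)\,\alpha_a\,F(s).
\]
This is the image of $\alpha_a$ under a functor $\M(Fa,Ga)\to\M'$, so it has a right adjoint. By Proposition \ref{identity}, the object $\id_e$ of $E'$ lies in the Cauchy closure of the composites $rs$. The inductive hypothesis applied to $\alpha'$ shows that $\alpha_e$ has a right adjoint.
\end{proof}

One more application of Proposition \ref{identity} takes us from diagrams of cells to diagrams of categories.

\begin{thm}\label{closed}
Let $1\leq k<n$, let $E$ be a small $\UU_n$-category with a set of objects $A$, and let $H\colon E\to\UU_n$ be a $\UU_n$-functor. If all $k$-morphisms of $H(a)$ have right adjoints for every $a\in A$, then the same is true of $H(e)$ for every $e\in\overline{A}$.
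\end{thm}

\begin{proof}
Let $\varphi$ be a $k$-morphism of $H(e)$. The action $E(e,e)\otimes H(e)\to H(e)$ is adjoint to a functor
\[
H(e)\longrightarrow\fun\bigl(E(e,e),H(e)\bigr),
\]
which takes $\varphi$ to a $k$-morphism $\alpha$ with components $\alpha_z\simeq H(z)(\varphi)$. For $s\colon e\to a$ and $r\colon a\to e$ with $a\in A$, the component $\alpha_{rs}$ is the image under $H(r)$ of the $k$-morphism $H(s)(\varphi)$ of $H(a)$, so it has a right adjoint. By Propositions \ref{identity} and \ref{cells}, so does $\alpha_{\id_e}\simeq\varphi$.
\end{proof}

\section{Higher completions}\label{scomp}

In this section we describe the full Cauchy completion by conditions parallel to the DK-$n$-equivalences of \cite{tuo}, and we prove Theorem \ref{t1}.

\begin{con}[{\cite[\S 4]{rz}}]\label{completion}
The \emph{full Cauchy completion} $C\mapsto\widehat{C}$ is the symmetric monoidal left adjoint to the inclusion $\UU_n\subseteq n\cat(\V)$. For $n=0$ it is the identity. For $n\geq1$, first apply the full Cauchy completion to each hom object of $C$, which gives a $\UU_{n-1}$-category $C'$. Then $\widehat{C}$ is the Cauchy completion of $C'$ over the base $\UU_{n-1}$.
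\end{con}

\begin{df}
Let $n\geq1$, and let $F\colon C\to D$ be a functor in $n\cat(\V)$ with $D\in\UU_n$. We say that $F$ is \emph{$0$-dense} if every object of $D$ lies in the Cauchy closure of the image of $F$. For $1\leq k<n$, we say that $F$ is \emph{$k$-dense} if it is $0$-dense and each functor $C(x,y)\to D(Fx,Fy)$ is $(k-1)$-dense.
\end{df}

A $k$-dense functor is $l$-dense for all $l\leq k$.

\begin{prop}\label{dk}
A functor $F\colon C\to D$ with $D\in\UU_n$ induces an equivalence $\widehat{C}\to D$ if and only if it is $(n-1)$-dense and induces equivalences in $\V$ on all $n$-fold iterated hom objects.
\end{prop}

\begin{proof}
By Proposition \ref{cauchy}, the functor $\widehat{C}\to D$ is an equivalence if and only if the induced $\UU_{n-1}$-functor $F'\colon C'\to D$ is a Morita equivalence. By Proposition \ref{facts}(3) and (4), this happens if and only if $F'$ is fully faithful and $F$ is $0$-dense. This proves the case $n=1$. For $n\geq2$, full faithfulness of $F'$ says that each $C(x,y)\to D(Fx,Fy)$ exhibits a full Cauchy completion, and the claim follows by induction.
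\end{proof}

Only the density condition matters for adjoints.

\begin{prop}\label{dense}
Let $1\leq k<n$, and let $F\colon C\to D$ be a $k$-dense functor with $D\in\UU_n$. If $F$ takes every $k$-morphism of $C$ to a $k$-morphism with a right adjoint, then every $k$-morphism of $D$ has a right adjoint.
\end{prop}

\begin{proof}
Let $A$ be the set of objects in the image of $F$, so that $\overline{A}$ contains every object of $D$. We use induction on $k$.

Let $k=1$ and take $\W=\UU_{n-2}$. Each $D(Fx,Fy)$ is the Cauchy closure of the image of $C(x,y)$. By Corollary \ref{parallel}, every morphism between objects of $A$ therefore has a right adjoint. Let $u\colon d\to d'$ be any morphism of $D$. For $r\colon a\to d$ and $s\colon d'\to a'$ with $a,a'\in A$, the composite $sur$ has a right adjoint. By Corollary \ref{ends}(1) so does each $ur$, and by Corollary \ref{ends}(2) so does $u$.

Let $k\geq2$. By the inductive hypothesis, all $(k-1)$-morphisms of $D(a,a')$ have right adjoints for $a,a'\in A$. Theorem \ref{closed}, applied to $D(a,-)\colon D\to\UU_{n-1}$, shows the same for $D(a,d')$ with $d'$ arbitrary. The closure of $A$ in $D\op$ also contains every object, by Lemma \ref{closure}(1). Applying Theorem \ref{closed} to $D(-,d')\colon D\op\to\UU_{n-1}$, we find that all $(k-1)$-morphisms of $D(d,d')$ have right adjoints for all $d$ and $d'$.
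\end{proof}

We can now prove Theorem \ref{t1}.

\begin{thm}\label{main}
Let $C\in n\cat(\V)$ with $n\geq1$.
\begin{enumerate}
\item Let $1\leq k<n$. If every $k$-morphism of $C$ has a right adjoint, then so does every $k$-morphism of $\widehat{C}$. The same holds for left adjoints.
\item If $C$ is monoidal and every object of $C$ has a right dual, then so does every object of $\widehat{C}$. The same holds for left duals.
\end{enumerate}
\end{thm}

\begin{proof}
The functor $C\to\widehat{C}$ is $k$-dense by Proposition \ref{dk}, so Proposition \ref{dense} gives (1) for right adjoints. Reversing the direction of $(k+1)$-morphisms is an autoequivalence of $n\cat(\V)$ that exchanges left and right adjoints of $k$-morphisms. It preserves $\UU_n$ by Lemma \ref{basic}(1) and hence commutes with completion. This gives the claim for left adjoints.

For (2), the completion is symmetric monoidal, so $C\to\widehat{C}$ is a monoidal functor. Let $B\widehat{C}$ be the $\UU_n$-category with one object and endomorphisms $\widehat{C}$. Duals in $\widehat{C}$ are adjoints in $B\widehat{C}$, and $\widehat{C}$ is the Cauchy closure of the image of $C$. Corollary \ref{parallel} with $\W=\UU_{n-1}$ gives the claim on one side, and reversing the tensor product gives the other.
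\end{proof}

\begin{rmk}
When $\V$ is the category of spaces, the theorem applies equally to a Segal $\Theta_n$-space that is not complete. Indeed, its Rezk completion is a DK-$n$-equivalence \cite{tuo} and so preserves the hypothesis of (1).
\end{rmk}

\section{Dualizability}\label{sdual}

In this section we prove Theorem \ref{t3} and give two families of examples. Since $\UU_n$ is enriched in itself, it has an underlying symmetric monoidal $(\infty,n+1)$-category. An object of it is \emph{fully dualizable} if it lies in a symmetric monoidal subcategory in which all objects have duals and all $k$-morphisms with $1\leq k\leq n$ have both adjoints \cite[\S 2.3]{luriecob}.

\begin{notn}
Let $\DD_n\subseteq\UU_n$ be the full $\UU_n$-enriched subcategory of dualizable objects. We regard it as a $\V$-enriched $(\infty,n+1)$-category.
\end{notn}

\begin{lemma}\label{unit}
The category $\DD_n$ is the full Cauchy completion of the monoidal unit of $(n+1)\cat(\V)$.
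\end{lemma}

\begin{proof}
Completing the hom object of this unit gives the unit $\UU_n$-category, whose presheaf category is $\UU_n$. If $X\in\UU_n$ is atomic, then $\Hom(X,\one)\otimes Y\to\Hom(X,Y)$ is an equivalence for all $Y$, so $X$ is dualizable. Conversely, if $X$ has a dual $X^\vee$, then $\Hom(X,-)\simeq X^\vee\otimes-$ preserves colimits and tensors.
\end{proof}

\begin{thm}\label{dual}
Every $k$-morphism of $\DD_n$ with $1\leq k\leq n$ has both adjoints. Consequently, if $X\in\UU_n$ is dualizable, then
\begin{enumerate}
\item $X$ is a fully dualizable object of the $(\infty,n+1)$-category $\UU_n$, and
\item every $k$-morphism of $X$ with $1\leq k<n$ has both adjoints.
\end{enumerate}
\end{thm}

\begin{proof}
In the unit of $(n+1)\cat(\V)$, every $k$-morphism with $1\leq k\leq n$ is equivalent to an identity. The first claim thus follows from Lemma \ref{unit} and Theorem \ref{main}. The subcategory $\DD_n$ is symmetric monoidal and closed under duals, which gives (1). For (2), we have $X\simeq\DD_n(\one,X)$, so the $k$-morphisms of $X$ are $(k+1)$-morphisms of $\DD_n$.
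\end{proof}

Dualizability itself is governed by the usual two finiteness conditions.

\begin{df}
A small $\W$-category $X$ is \emph{proper} if each $X(x,y)$ is dualizable in $\W$. It is \emph{smooth} if its hom functor is an atomic presheaf on $X\otimes X\op$.
\end{df}

\begin{lemma}\label{smoothproper}
The Cauchy completion of a smooth and proper $\W$-category is dualizable in $\cat_+(\W)$.
\end{lemma}

\begin{proof}
Consider the duality of Proposition \ref{facts}(5). The atomic objects of $\W$ are the dualizable ones, so the hypotheses say that the evaluation and the coevaluation take representables to atomic objects. Both are therefore induced by morphisms of $\cat_+(\W)$. The triangle identities for these morphisms hold after applying $\PP$, and $\PP$ is injective on homotopy classes of morphisms by Proposition \ref{facts}(4).
\end{proof}

\begin{cor}\label{rigid}
Let $n\geq2$, and let $R$ be an associative algebra in $\UU_{n-1}$. Suppose that $R$ is dualizable in $\UU_{n-1}$ and dualizable as a module over $R\otimes R^{\mathrm{rev}}$, where $R^{\mathrm{rev}}$ has the reversed multiplication. Then every object of $R$ has a left and a right dual, and $\widehat{BR}$ is a fully dualizable object of the $(\infty,n+1)$-category $\UU_n$.
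\end{cor}

\begin{proof}
Presheaves on a one-object category are modules over its endomorphism algebra. A dualizable module is atomic, since mapping out of it is a relative tensor product with its dual. The $\UU_{n-1}$-category $BR$ is thus smooth and proper. Apply Lemma \ref{smoothproper} and Theorem \ref{dual}, noting that the objects of $R$ are the $1$-morphisms of the full subcategory $BR\subseteq\widehat{BR}$.
\end{proof}

\begin{ex}
If $\V$ is the category of spectra, then $\UU_1$ is the category of small, idempotent complete stable categories \cite[\S 3.2]{rz}. The case $n=2$ of Corollary \ref{rigid} is then the statement about monoidal stable categories made in the introduction. Rigidity is a conclusion here, whereas it is part of the definition of a tensor category in \cite{dsps}.
\end{ex}

Our last application is motivated by the finite path integrals of \cite{fhlt}, and it uses atomic objects in the manner of \cite{bms}. Say that a symmetric monoidal category \emph{has absolute $\pi$-finite limits} if limits indexed by $\pi$-finite spaces commute with small colimits and with tensoring by any object. This holds in every cocomplete, closed, $\infty$-semiadditive symmetric monoidal category, because a functor between $\infty$-semiadditive categories that preserves $\pi$-finite colimits also preserves $\pi$-finite limits \cite[\S 3]{csy}. Examples are rational spectra, $K(h)$-local spectra \cite{hl} and $T(h)$-local spectra \cite{csy}. The category $\pres_\W$ is another, for any $\W$; see \cite[Example 4.3.11]{hl} and \cite[\S 3.3]{csy}.

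\begin{lemma}\label{pifinite}
If $\W$ has absolute $\pi$-finite limits, then so does $\cat_+(\W)$.
\end{lemma}

\begin{proof}
By the hypothesis, a $\pi$-finite colimit of atomic objects of a presentable $\W$-module is atomic.

We show that $\PP\colon\cat_+(\W)\to\pres_\W$ preserves $\pi$-finite limits. Let $(Z_b)$ be a diagram indexed by a $\pi$-finite space $B$, and put $\N=\lim_b\PP(Z_b)$. Then $Z=\lim_bZ_b$ is the full subcategory of those $M\in\N$ for which every $M_b$ is representable. Such an $M$ is atomic, because $\Hom(M,N)\simeq\lim_b\Hom(M_b,N_b)$. Hence $\PP(Z)\to\N$ is fully faithful.

Evaluation at $b$ has a $\W$-linear left adjoint $L_b$. For $z\in Z_b$, the value of $L_b(jz)$ at $b'$ is a colimit of representables indexed by the $\pi$-finite space of paths from $b$ to $b'$. It is therefore atomic, and hence representable. So the objects $L_b(jz)$ lie in $Z$. They generate $\N$, since the functors $\Hom(L_b(jz),N)\simeq N_b(z)$ are jointly conservative. Thus $\PP(Z)\simeq\N$.

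The functor $\PP$ is also conservative on $\cat_+(\W)$, symmetric monoidal, and colimit-preserving by Lemma \ref{basic}(2). The claim now follows from the same property of $\pres_\W$.
\end{proof}

\begin{cor}
Suppose that $\V$ is $\infty$-semiadditive. For every $n$, the colimit in $\UU_n$ of a diagram of dualizable objects indexed by a $\pi$-finite space is fully dualizable.
\end{cor}

\begin{proof}
By Lemma \ref{pifinite} and induction, $\UU_n$ has absolute $\pi$-finite limits. Its atomic objects, which are the dualizable ones, are therefore closed under $\pi$-finite colimits. Apply Theorem \ref{dual}.
\end{proof}

\end{document}
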